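\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\KK}{\mathcal K}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\BB}{\mathcal B}
\newcommand{\UU}{\mathcal U}
\newcommand{\II}{\mathcal I}
\newcommand{\CC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1} (#2).}

\title{Empirical processes of multidimensional diffusions\\ indexed by convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

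\begin{document}
\maketitle

\begin{abstract}
For independent uniform observations in a $d$-dimensional cube, the convex sets form a Donsker class if and only if $d\le2$. We determine the corresponding critical dimension for the occupation measure of a uniformly elliptic periodic diffusion, reversible or not. The convex sets are Donsker if and only if $d\le5$. The expected supremum of the empirical process at time $t$ has exact order $\sqrt{\log t}$ for $d=6$ and exact order $t^{1/2-2/(d-2)}$ for $d\ge7$. The upper bounds combine an exponential inequality normalized by local occupation times with an approximation of convex functions whose relative errors are square summable over the scales. We also show that Brownian local times on convex surfaces have no critical dimension. For every $d\ge2$ they exist simultaneously on the boundaries of all convex bodies, are bounded, and are locally H\"older continuous in the Hausdorff metric with any exponent below $1/(2d)$.
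\end{abstract}

\section{Introduction}

Consider a stationary, uniformly elliptic diffusion $X$ on the torus $\T^d$ with invariant probability measure $\mu$. The assumptions are listed in Section~\ref{sec:pre}. The occupation measure and the empirical process of $X$ are
\[
\mu_t:=\frac1t\int_0^t\delta_{X_s}\,ds,\qquad \G_t:=\sqrt t\,(\mu_t-\mu).
\]
By Bhattacharya (1982), any finitely many of the variables $\G_t(f)$ with bounded $f$ are jointly asymptotically normal. We ask in which dimensions this convergence is uniform over the class $\KK$ of closed convex subsets of the unit cube, and how fast
\[
D_t:=\sup_{K\in\KK}|\G_t(K)|
\]
grows when it is not.

For $n$ independent uniform points these are classical questions. Bolthausen (1978) proved that $\KK$ is Donsker in the plane, and it is not Donsker in dimension three (see Dudley, 1982). For $d\ge3$ the supremum has order $n^{1/2-2/(d+1)}$ up to logarithmic factors (Schmidt, 1975; Stute, 1977). These results reflect the metric entropy of $\KK$, which is of order $\ep^{-(d-1)/2}$ in the Hausdorff metric (Bronshtein, 1976).

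The empirical process of a diffusion is more regular. For scalar diffusions with finite speed measure, van der Vaart and van Zanten (2005) showed that the Donsker property reduces to the existence of a tight Gaussian limit. In higher dimensions, Rohde and Strauch (2010) proved a bracketing central limit theorem under the classical entropy condition, which $\KK$ satisfies only for $d\le2$. They also treated pregaussian classes after kernel smoothing. Nickl and Ray (2020) obtained limit theorems over sets of bounded perimeter for Bayesian estimators of $\mu$ when $d\le3$. Deo (2022) proved Donsker theorems for $\G_t$ itself over Besov balls of smoothness greater than $d/2-1$. Indicator functions have smoothness at most one, so results of this kind stop at $d=3$. To our knowledge, the critical dimension for convex sets has remained undetermined.

We show that $\KK$ is Donsker if and only if $d\le5$, and that, as $t\to\infty$,
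\begin{equation}\label{eq:main}
\E D_t\ \asymp\
\begin{cases}
1,& d\le5,\\
\sqrt{\log t},& d=6,\\
t^{1/2-2/(d-2)},& d\ge7.
\end{cases}
\end{equation}
For $d\ge6$ the class is not even pregaussian. These statements are Theorems~\ref{thm:upper} and~\ref{thm:lower}.

At scale $h$ we approximate a convex set to within $h^2$ and subtract from the error its averages over cubes of side $h$. The remainder has standard deviation of order $h^{5/2}$. Since the entropy at this scale is $h^{1-d}$, the scale contributes $h^{(6-d)/2}$. Two tools make this computation exact. First, the increments are subgaussian on the event that the locally averaged occupation measure is bounded. Rohde and Strauch (2010, Section~4) use this device for mollified solutions of the Poisson equation, and Lemma~\ref{lem:exp} gives a version for discontinuous functions. Second, the Moreau envelope reduces the approximation of convex functions to that of a Sobolev ball. This yields $\sqrt{\log t}$ in dimension six, where an entropy integral would give $\log t$.

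Our last result concerns convex surfaces. Bass (1984) proved that Brownian local times on hyperplanes are jointly continuous. Bass and Khoshnevisan (1992) and Marcus and Rosen (1996) gave sufficient conditions for general families of measures, in terms of metric entropy and of Gaussian chaos, respectively. See Bass and Burdzy (2023) for a related problem on space-time curves. Theorem~\ref{thm:local} shows that local times on the boundaries of convex bodies are bounded and jointly continuous in every dimension, although the entropy of this family grows with $d$.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation and definitions}

We identify $\T^d$ with $[0,1)^d$, and a set $K\subset[0,1]^d$ with the indicator of $K\cap[0,1)^d$. The probability space is complete, so that $D_t$ is measurable. Positive constants $c,C$ may change from line to line and, unless stated otherwise, depend only on $d$ and the coefficients of $X$. The symbols $\lesssim$ and $\asymp$ refer to such constants.

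Put $n:=d-1$, $h_k:=2^{-k}$ and $N_k:=2^{nk}$. Let $\QQ_k$ be the partition of $[0,1)^d$ into dyadic cubes of side $h_k$, and let $\Pi_k$ be the conditional expectation given $\QQ_k$ under $\mu$. The relative occupation of a cube is
\[
\ell_t(Q):=\mu_t(Q)/\mu(Q).
\]
When a coordinate direction $i$ is fixed, we write $x=(x',x_i)$ with $x'\in\R^n$. The \emph{thickness} of a Borel set $S\subset[0,1)^d$ in that direction is the function $\tau(x'):=\int\one_S(x',x_i)\,dx_i$ on $[0,1)^n$.

\subsection{Assumptions}

The generator of $X$ is $A=\frac12\sum_{i,j}a_{ij}\partial_i\partial_j+\sum_ib_i\partial_i$. We assume the following throughout.

\smallskip
(I) \emph{Smoothness.} The coefficients $a$ and $b$ are infinitely differentiable on $\T^d$.

(II) \emph{Ellipticity.} The matrix $a(x)$ is symmetric and positive definite for every $x$.

(III) \emph{Stationarity.} The law of $X_0$ is $\mu$.
\smallskip

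Under (I) and (II), $\mu$ has a smooth, strictly positive density. With $\Gamma(g,\tilde g):=\langle\nabla g,a\nabla\tilde g\rangle$, there is therefore $c_0>0$ such that
\[
\mathcal E(\psi):=\frac12\int\Gamma(\psi,\psi)\,d\mu\ \ge\ c_0\int|\nabla\psi|^2dx,\qquad \psi\in H^1(\T^d).
\]
We use the Feynman--Kac bound of Wu (2000), which does not require reversibility: for bounded measurable $V$,
\begin{equation}\label{eq:FK}
\E\exp\int_0^tV(X_s)\,ds\le e^{t\Lambda(V)},\qquad
\Lambda(V):=\sup\Big\{\int V\psi^2d\mu-\mathcal E(\psi):\int\psi^2d\mu=1\Big\}.
\end{equation}
It follows by differentiating $\|e^{s(A+V)}1\|_{L^2(\mu)}^2$ in $s$.

For bounded measurable $f$, the Poisson equation $-Ag=f-\mu(f)$ has a unique solution $g=g_f$ with $\mu(g)=0$ which lies in $W^{2,p}$ for all $p<\infty$. It satisfies $\|g\|_{C^1}\lesssim\|f\|_\infty$. Moreover,
\begin{equation}\label{eq:dynkin}
M^f_t:=g_f(X_t)-g_f(X_0)+\sqrt t\,\G_t(f)
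\end{equation}
is a continuous martingale with $\langle M^f,M^{\tilde f}\rangle_t=\int_0^t\Gamma(g_f,g_{\tilde f})(X_s)\,ds$. In particular,
\begin{equation}\label{eq:var}
\E\,\G_t(f)^2\lesssim\|f\|_\infty^2,\qquad t\ge1.
\end{equation}

\subsection{The Gaussian limit}

The finite-dimensional distributions of $\G_t$ converge to those of the centered Gaussian process $\G$ with covariance $\int\Gamma(g_f,g_{\tilde f})\,d\mu$. The class $\KK$ is \emph{pregaussian} if $\G$ has a version which is a tight random element of $\ell^\infty(\KK)$. It is \emph{Donsker} if, in addition, $\G_t$ converges weakly to this version. If $\KK$ is pregaussian, the supremum of this version is integrable.

The Sudakov--Fernique inequality states that $\E\max_uY_u\le\E\max_uY'_u$ for finite centered Gaussian families with $\E(Y_u-Y_v)^2\le\E(Y'_u-Y'_v)^2$ for all $u,v$. For these facts, and for those on wavelets and codes used below, see Gin\'e and Nickl (2016).

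\section{An exponential inequality for locally centered functions}

For a dyadic cube $Q$, let $\mathcal H_Q$ consist of all $\psi\in H^1(Q)$ with $\int_Q\psi\,d\mu=0$ and $\int_Q|\nabla\psi|^2dx\le1$. On bounded functions we define the seminorms
\begin{gather*}
s_Q(f):=\sup_{\psi\in\mathcal H_Q}\Big|\int_Qf\psi\,d\mu\Big|,\qquad
s_k(f):=\Big(\sum_{Q\in\QQ_k}s_Q(f)^2\Big)^{1/2},\\
r_k(f):=\max_{Q\in\QQ_k}\sup_{\psi\in\mathcal H_Q}\Big|\int_Qf\psi^2d\mu\Big|.
\end{gather*}

\begin{lemma}\label{lem:exp}
Let $f$ be bounded with $\Pi_kf=0$. For all $t,v,z>0$,
\[
\P\Big(|\G_t(f)|>C\Big(\sqrt{zv}+\frac{z\,r_k(f)}{\sqrt t}\Big),\ \ \sum_{Q\in\QQ_k}s_Q(f)^2\ell_t(Q)\le v\Big)\le2e^{-z}.
\]
\end{lemma}

\begin{proof}
Let $\psi\in H^1(\T^d)$ and $Q\in\QQ_k$. Write $\psi_Q$ for the $\mu$-average of $\psi$ on $Q$, and put $e_Q^2:=\int_Q|\nabla\psi|^2dx$. Since $\int_Qf\,d\mu=0$,
\[
\int_Qf\psi^2d\mu=2\psi_Q\int_Qf(\psi-\psi_Q)\,d\mu+\int_Qf(\psi-\psi_Q)^2d\mu
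\le2|\psi_Q|s_Q(f)e_Q+r_k(f)e_Q^2.
\]
If $\lambda>0$ and $\lambda r_k(f)\le c_0/2$, the inequalities of Young and Jensen give
\[
\lambda\int_Qf\psi^2d\mu\le\frac{2\lambda^2}{c_0}\,\frac{s_Q(f)^2}{\mu(Q)}\int_Q\psi^2d\mu+c_0e_Q^2.
\]
Summing over $Q$ shows that $V:=\lambda f-2\lambda^2c_0^{-1}\sum_Qs_Q(f)^2\one_Q/\mu(Q)$ has $\Lambda(V)\le0$. By \eqref{eq:FK}, with probability at least $1-e^{-z}$,
\[
\G_t(f)\le\frac z{\lambda\sqrt t}+\frac{2\lambda\sqrt t}{c_0}\sum_Qs_Q(f)^2\ell_t(Q).
\]
Take $\lambda=\min\{\sqrt{z/(tv)},\,c_0/(2r_k(f))\}$, and repeat the argument for $-f$.
\end{proof}

\begin{lemma}\label{lem:occ}
For $d\ge3$ and $Q\in\QQ_k$, we have $\P(\ell_t(Q)>3)\le\exp(-c\,th_k^{d-2})$.
\end{lemma}

\begin{proof}
If $\int\psi^2d\mu=1$, the inequalities of H\"older and Sobolev yield
\[
\int_Q\psi^2d\mu\le2\mu(Q)+2\mu(Q)^{2/d}\|\psi-\mu(\psi)\|_{L^{2d/(d-2)}(\mu)}^2\le2\mu(Q)+Ch_k^2\mathcal E(\psi).
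\]
Hence $\Lambda(\lambda\one_Q)\le2\lambda\mu(Q)$ for $\lambda=1/(Ch_k^2)$. By \eqref{eq:FK}, the probability is at most $e^{-\lambda t\mu(Q)}$.
\end{proof}

The seminorms are small for functions supported on thin sets.

\begin{lemma}\label{lem:thin}
Suppose that $|f|\le\sum_j\one_{S_j}$, where each of the finitely many sets $S_j$ has thickness $\tau_j$ in some coordinate direction. Let $\tilde f$ be one of $f$, $\Pi_kf$ and $\Pi_{k+1}f$. Then
\[
s_k(\tilde f)\lesssim h_k^{1/2}\sum_j\|\tau_j\|_2,\qquad
\max_{Q\in\QQ_k}s_Q(\tilde f)\lesssim h_k^{d/2}\sum_j\|\tau_j\|_\infty,\qquad
r_k(\tilde f)\lesssim h_k\sum_j\|\tau_j\|_\infty.
\]
\end{lemma}

\begin{proof}
Fix one of the sets, say $S$ with direction $i$ and thickness $\tau$. For $Q\in\QQ_k$ and $\psi\in\mathcal H_Q$, let $\psi^*(x')$ be the essential supremum of $|\psi|$ on the fibre of $Q$ over $x'$. The fundamental theorem of calculus and Poincar\'e's inequality on $Q$ give
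\[
\int(\psi^*)^2dx'\le\frac2{h_k}\int_Q\psi^2dx+2h_k\int_Q(\partial_i\psi)^2dx\lesssim h_k.
\]
Let $\tau_Q$ be the thickness of $S\cap Q$. For $F=\one_S$ it follows that
\[
\int_QF|\psi|\,d\mu\lesssim h_k^{1/2}\|\tau_Q\|_2,\qquad\int_QF\psi^2d\mu\lesssim h_k\|\tau_Q\|_\infty.
\]
The same bounds hold for $F=\Pi_l\one_S$ with $l\ge k$. Indeed, the fibre integral of this function within $Q$ is at most a constant times the average of $\tau_Q$ over the dyadic $n$-cube of side $h_l$ containing $x'$, and averaging contracts both norms. The functions $\tau_Q$ add up to $\tau$. Thus $\sum_Q\|\tau_Q\|_2^2\le\|\tau\|_2^2$ and $\|\tau_Q\|_2\le h_k^{n/2}\|\tau\|_\infty$. Summation over the sets $S_j$ completes the proof.
\end{proof}

\section{Approximation of convex sets}\label{sec:approx}

Let $d\ge3$, and let $\UU$ be the class of convex, $d$-Lipschitz functions $u$ on $\R^n$ with $|u(0)|\le d$. The first bound in the next proposition is Bronshtein's. The second is needed in dimension six.

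\begin{proposition}\label{prop:net}
There are sets $\UU_k\subset\UU$ with $\log|\UU_k|\lesssim N_k$ and a constant $C_*$ such that every $u\in\UU$ has approximants $u_k\in\UU_k$ satisfying
\[
\|u-u_k\|_{L^\infty([0,1]^n)}\le C_*h_k^2\quad(k\ge0),\qquad\sum_{k\ge0}h_k^{-4}\|u-u_k\|_{L^2([0,1]^n)}^2\le C_*.
\]
\end{proposition}

\begin{proof}
Step I is a functional form of the nearest point projection used by Dudley (1974). Step II is an explicit case of the ellipsoid theorem (Talagrand, 2005).

\step{I}{Reduction to smooth functions}
The Moreau envelope
\[
\tilde u(y):=\min_x\{u(x)+|x-y|^2/2\}
\]
has a $1$-Lipschitz gradient bounded by $d$, and the minimizer $p_u(y)$ is a $1$-Lipschitz function of $y$ (Moreau, 1965). If $\xi$ is a subgradient of $u$ at $x$, then $p_u(x+\xi)=x$. Hence every $x\in[0,1]^n$ equals $p_u(y)$ for some $y\in O:=[-d,d+1]^n$. For such a pair and any $v\in\UU$,
\[
u(x)-v(x)\le\tilde u(y)-\tilde v(y).
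\]
A $1$-Lipschitz map does not increase Lebesgue measure. Therefore
\[
|\{x\in[0,1]^n:u-v>s\}|\le|\{y\in O:\tilde u-\tilde v>s\}|,\qquad s>0.
\]
Interchanging $u$ and $v$ and adding, we obtain
\begin{equation}\label{eq:moreau}
\|u-v\|_{L^p([0,1]^n)}\le\|\tilde u-\tilde v\|_{L^p(O)},\qquad p\in\{2,\infty\}.
\end{equation}

\step{II}{Coding}
Multiply $\tilde u$ by a fixed smooth, compactly supported function which equals one on $O$. The products are bounded in $W^{2,\infty}$ and in $H^2$. Expand them in an orthonormal basis of compactly supported $C^3$ wavelets, with the scaling functions included in level zero. The relevant coefficients of level $j$ form a vector $\theta_j$ of dimension $m_j\asymp N_j$, and
\[
|\theta_j|_\infty\lesssim4^{-j}N_j^{-1/2},\qquad\sum_j\beta_j^2\lesssim1,\quad\text{where }\beta_j:=4^j|\theta_j|_2.
\]
A combination of wavelets of level $j$ with coefficient vector $\theta$ has supremum norm at most $CN_j^{1/2}|\theta|_\infty$.

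Let $\alpha_k$ be the smallest integer power of two with $\alpha_k^2\ge2^{-k}+\sum_j2^{-|j-k|}\beta_j^2$. Then $\sum_k\alpha_k^2\lesssim1$ and $\beta_j\le2^{|j-k|/2}\alpha_k$. For given $k$, there are $O(k+1)$ possible values of $\alpha_k$.

The $k$-th code of $u$ consists of $\alpha_k$ and the vectors $\theta_0,\dots,\theta_k$, with the entries of $\theta_j$ rounded towards zero to multiples of
\[
\eta_j:=\alpha_k4^{-k}2^{j-k}N_j^{-1/2}.
\]
Since $|\theta_j|_2/\eta_j\le2^{4(k-j)}N_j^{1/2}$, a volume bound leaves at most $(C2^{4(k-j)})^{m_j}$ possibilities for the rounded vector once $\alpha_k$ is given. The logarithm of the number of codes is thus at most $C\sum_{j\le k}(k-j+1)N_j\lesssim N_k$.

If $u$ and $v$ have the same $k$-th code, then
\begin{align*}
\|\tilde u-\tilde v\|_{L^2(O)}&\lesssim\sum_{j\le k}N_j^{1/2}\eta_j+\sum_{j>k}4^{-j}2^{(j-k)/2}\alpha_k\lesssim\alpha_kh_k^2,\\
\|\tilde u-\tilde v\|_{L^\infty(O)}&\lesssim\sum_{j\le k}N_j^{1/2}\eta_j+\sum_{j>k}4^{-j}\lesssim h_k^2.
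\end{align*}
Let $\UU_k$ contain one function for each code that occurs, and apply \eqref{eq:moreau}.
\end{proof}

Now let $K\in\KK$ be nonempty. For $i\le d$ and $\sigma=\pm1$, put
\[
u^{i,\sigma}(x'):=\max_{|p|_\infty\le1}\Big\{\langle p,x'\rangle-\max_{y\in K}\big(\langle p,y'\rangle-\sigma y_i\big)\Big\}.
\]
These functions belong to $\UU$. Sorting the supporting half-spaces of $K$ by the largest coordinate of their normal in absolute value, we see that
\begin{equation}\label{eq:epi}
K=\bigcap_{i,\sigma}\{x\in\R^d:\sigma x_i\ge u^{i,\sigma}(x')\}.
\end{equation}
Define $K_k\subset[0,1]^d$ by the same inequalities with the approximants $u_k^{i,\sigma}$. The symmetric difference $K\triangle K_k$ is covered by the $2d$ regions between corresponding graphs. Their thicknesses satisfy
\begin{equation}\label{eq:thick}
\|\tau\|_\infty\le C_*h_k^2,\qquad\|\tau\|_2\le\alpha_k(K)h_k^2,\qquad\text{where }\sum_k\alpha_k(K)^2\lesssim1.
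\end{equation}
Both $K\triangle K_k$ and $K\triangle K_{k+1}$ are contained in
\[
B_k:=\bigcup_{i,\sigma}\big\{x\in[0,1]^d:|\sigma x_i-u_k^{i,\sigma}(x')|\le2C_*h_k^2\big\},
\]
a set which depends on $K$ only through the $k$-th approximants. Let $\BB_k$ be the family of cubes in $\QQ_k$ that meet $B_k$. Their union is covered by $2d$ sets of measure $O(h_k)$, each a difference of two nested members of $\KK$. Consequently,
\begin{equation}\label{eq:band}
|\BB_k|\lesssim N_k,\qquad\sum_{Q\in\BB_k}\ell_t(Q)\lesssim N_k\Big(1+\frac{D_t}{\sqrt t\,h_k}\Big).
\end{equation}

\section{The Donsker theorem and upper bounds}

\begin{theorem}\label{thm:upper}
If $d\le5$, then $\KK$ is Donsker and $\sup_t\E D_t<\infty$. For $t\ge2$, we have $\E D_t\lesssim\sqrt{\log t}$ if $d=6$, and $\E D_t\lesssim t^{1/2-2/(d-2)}$ if $d\ge7$.
\end{theorem}

\begin{proof}
The cases $d\le2$ follow from $d=3$ by adding independent Brownian coordinates and considering the sets $K\times[0,1]^{3-d}$. Let therefore $d\ge3$. Since $D_t\le\sqrt t$, we may assume that $t$ is large.

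\step{I}{The chain}
For nonempty $K\in\KK$, put
\[
f_k:=\one_{K_k}+\Pi_k(\one_K-\one_{K_k}),\qquad\Delta_k:=f_{k+1}-f_k,\qquad F_k:=\one_{B_k}-\Pi_k\one_{B_k}.
\]
Then $\one_K-f_k=(\mathrm{Id}-\Pi_k)(\one_K-\one_{K_k})$, and so $\Pi_k\Delta_k=0$. Lemma~\ref{lem:thin} and \eqref{eq:thick} give
\begin{equation}\label{eq:semi1}
s_k(\Delta_k)\lesssim\big(\alpha_k(K)+\alpha_{k+1}(K)\big)h_k^{5/2},\qquad s_k(F_k)\lesssim h_k^{5/2},
\end{equation}
and, for $f\in\{\Delta_k,F_k\}$,
\begin{equation}\label{eq:semi2}
N_k^{1/2}\max_{Q\in\QQ_k}s_Q(f)\lesssim h_k^{5/2},\qquad r_k(f)\lesssim h_k^3.
\end{equation}
The function $\one_K-f_m$ has $\mu$-mean zero and is bounded in absolute value by $F_m+2\Pi_m\one_{B_m}$. Also, $\mu(B_m\cap Q)\lesssim h_m^{d+1}$ for $Q\in\QQ_m$. Hence, for $j\le m$,
\begin{equation}\label{eq:chain}
|\G_t(\one_K-f_j)|\le\sum_{k=j}^{m-1}|\G_t(\Delta_k)|+|\G_t(F_m)|+C\sqrt t\,h_m^2\cdot\frac1{N_m}\sum_{Q\in\BB_m}\ell_t(Q).
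\end{equation}
For fixed $j$, the functions $f_j$ range over a bounded subset of a finite-dimensional space. By \eqref{eq:var}, the variable $Y_t:=\sup_K|\G_t(f_0)|$ is bounded in $L^2$.

\step{II}{A uniform bound for the links}
Consider the span of $\one_{K_{k+1}}-\one_{K_k}$, of $\one_{B_k}$ and of the indicators of the dyadic children of the cubes in $\BB_k$. Let $\mathcal V$ be the subspace on which $\Pi_k$ vanishes. It contains $\Delta_k$ and $F_k$, its dimension is $O(N_k)$, and its elements vanish outside the cubes of $\BB_k$. As $K$ varies, at most $e^{CN_k}$ such spaces arise. We call them the spaces of level $k$.

Fix $m$. Suppose that $\Omega$ is an event and that $p_k\ge s_k$ are deterministic seminorms on the spaces of level $k\le m$ such that, on $\Omega$,
\begin{equation}\label{eq:dom}
\sum_{Q\in\QQ_k}s_Q(f)^2\ell_t(Q)\le p_k(f)^2\quad\text{for all $f$ in these spaces.}
\end{equation}
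Put
\[
\|f\|_{(k)}:=N_k^{1/2}p_k(f)+N_k\,r_k(f)/\sqrt t.
\]
On each space, this seminorm vanishes only at functions which are zero almost everywhere. Almost surely $\G_t$ vanishes at all of these, so we may treat it as a norm. Its unit ball has a $\frac12$-net of cardinality at most $5^{\dim\mathcal V}$, and the supremum of $|\G_t|$ on the ball is at most twice the maximum on the net.

Apply Lemma~\ref{lem:exp} to each net point with $v=1/N_k$ and $z=(C'+y)N_k$, where $C'$ is a large constant. A union bound over net points, spaces and levels gives a random variable $Z$ with $\P(Z>C(1+y))\le e^{-y}$ for all $y>0$ such that, on $\Omega$,
\begin{equation}\label{eq:Z}
|\G_t(f)|\le Z\|f\|_{(k)}\quad\text{for all $k\le m$ and all $f$ in the spaces of level $k$.}
\end{equation}
The constants do not depend on $t$ or $m$.

\step{III}{Dimensions at most six}
Let $m$ be the largest integer with $th_m^{d-2}\ge C_1\log t$, and let $\Omega$ be the event that $\ell_t(Q)\le3$ for all $Q\in\QQ_m$. For large $C_1$, Lemma~\ref{lem:occ} gives $\P(\Omega^c)\le1/t$. On $\Omega$ the same bound holds for all larger dyadic cubes, so \eqref{eq:dom} is valid with $p_k=\sqrt3\,s_k$. By \eqref{eq:semi1} and \eqref{eq:semi2},
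\[
\|\Delta_k\|_{(k)}\lesssim\Big(\alpha_k(K)+\alpha_{k+1}(K)+(th_k^{d-2})^{-1/2}\Big)h_k^{(6-d)/2},\qquad\|F_m\|_{(m)}\lesssim h_m^{(6-d)/2}.
\]
The squares of the factors in brackets have a bounded sum over $k\le m$. Now \eqref{eq:chain}, \eqref{eq:Z} and the Cauchy--Schwarz inequality show that, on $\Omega$ and for every $d\ge3$,
\begin{equation}\label{eq:key}
\sup_K|\G_t(\one_K-f_j)|\lesssim Z\Big(\sum_{k=j}^mh_k^{6-d}\Big)^{1/2}+\sqrt t\Big(\frac{\log t}t\Big)^{2/(d-2)}.
\end{equation}
The left side is always $O(\sqrt t)$, so $\Omega^c$ contributes $O(t^{-1/2})$ to its expectation.

For $d=6$, take $j=0$ and use $m\lesssim\log t$ to obtain $\E D_t\lesssim\sqrt{\log t}$. For $d\le5$, the same choice gives $\E D_t\lesssim1$, and general $j$ gives
\[
\limsup_{t\to\infty}\E\sup_K|\G_t(\one_K-f_j)|\lesssim h_j^{1/2}.
\]
Since the functions $f_j$ form a bounded finite-dimensional set, \eqref{eq:var} provides a finite partition of $\KK$ such that the maximal oscillation of $K\mapsto\G_t(f_j)$ within a part has arbitrarily small expectation, uniformly in $t$. Hence $\G_t$ is asymptotically tight in $\ell^\infty(\KK)$. Together with finite-dimensional convergence, this proves the Donsker property (van der Vaart and Wellner, 1996, Theorems 1.5.4 and 1.5.6).

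\step{IV}{Dimensions at least seven}
It remains to remove the logarithm from \eqref{eq:key}. Let $m'$ be the largest integer with $th_{m'}^{d-2}\ge1$, and put $\Omega':=\{D_t\le\sqrt t\,h_{m'}\}$. By \eqref{eq:key}, on $\Omega$,
\[
D_t\le Y_t+C(Z+1)\sqrt t\,(\log t/t)^{2/(d-2)}.
\]
The tail bounds for $Y_t$ and $Z$ therefore imply $\P(\Omega'^c)\lesssim(th_{m'}^2)^{-1}\lesssim t^{-1/2}$.

On $\Omega'$, \eqref{eq:band} gives $\sum_{Q\in\BB_k}\ell_t(Q)\lesssim N_k$ for all $K$ and all $k\le m'$. Thus Step II applies to $m'$ and $\Omega'$ with $p_k(f)=CN_k^{1/2}\max_{Q\in\QQ_k}s_Q(f)$, and yields a variable $Z'$ with bounded mean. By \eqref{eq:semi2}, both $\Delta_k$ and $F_k$ have norm $O(h_k^{(6-d)/2})$. From \eqref{eq:chain} we obtain, on $\Omega'$,
\[
D_t\lesssim Y_t+Z'h_{m'}^{(6-d)/2}+\sqrt t\,h_{m'}^2\lesssim Y_t+(Z'+1)\,t^{1/2-2/(d-2)}.
\]
Since $D_t\le\sqrt t$ on the complement, taking expectations completes the proof.
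\end{proof}

\section{Lower bounds}

For $d\le5$, the lower bound in \eqref{eq:main} follows from the central limit theorem for one half of the cube. The next theorem covers the other dimensions.

\begin{theorem}\label{thm:lower}
If $d\ge6$, then $\KK$ is not pregaussian, and hence not Donsker. For large $t$, we have $\E D_t\ge c\sqrt{\log t}$ if $d=6$, and $\E D_t\ge c\,t^{1/2-2/(d-2)}$ if $d\ge7$.
\end{theorem}

\begin{proof}
Step I adapts the stopping construction of Ajtai, Koml\'os and Tusn\'ady (1984) to Hessians. Step IV is the cap argument of Schmidt (1975).

\step{I}{A tree of convex functions}
Fix $\phi\in C_c^\infty((0,1)^n)$ with $\int\phi=0$ and $\int\phi^2=1$. Let $R\ge16$ be a large power of two and $\kappa>0$ a small constant, both depending only on $d$ and $\phi$. Given $m\ge1$, put $\delta:=\kappa/\sqrt m$ and $w_k:=R^{-k}$. For a cube $J=x_J+[0,w_k]^n$ in the grid of mesh $w_k$ on $[0,1]^n$, let $\phi_J(x):=\phi((x-x_J)/w_k)$.

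We build a tree of depth $m$ whose nodes are functions on $[0,1]^n$. Its root is $u_0(x):=\frac14+\frac{|x|^2}{4n}$. For a node $u$, let $H_u$ be the Hessian of $u-u_0$, measured in the Frobenius norm. If $u$ has depth $k-1$, call a grid cube $J$ of side $w_k$ admissible if $\sup_J|H_u|\le1/(4n)$. The children of $u$ will have the form
\begin{equation}\label{eq:child}
u+\delta w_k^2\sum_{J\text{ admissible}}\sigma_J\phi_J,\qquad\sigma_J=\pm1.
\end{equation}
Whatever signs are used, every node $v$ of depth $k$ satisfies
\begin{equation}\label{eq:hess}
\|H_v\|_\infty\le\frac1{4n}+C\delta,\qquad\|\nabla H_v\|_\infty\le\frac{C\delta}{w_k},\qquad\int|H_v|^2\le C\delta^2k.
\end{equation}
The first bound holds because only admissible cubes are modified. The second is a geometric sum. For the third, note that the increment of the Hessian in \eqref{eq:child} is $O(\delta)$ and has mean zero on each $J$, while $H_u$ oscillates by $O(\delta)$ on $J$. Each generation therefore increases $\int|H_u|^2$ by $O(\delta^2)$.

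For small $\kappa$, all nodes are convex, have uniformly bounded gradients and take values in $[\frac15,\frac35]$. On an inadmissible cube we have $|H_u|\ge1/(8n)$ everywhere. By \eqref{eq:hess}, these cubes have total volume at most $C\kappa^2\le\frac12$.

The Varshamov--Gilbert lemma states that, for $N\ge8$, there are at least $2^{N/8}$ vectors in $\{\pm1\}^N$ at mutual Hamming distance at least $N/8$. We can thus give every node of depth $k-1$ exactly $2^{w_k^{-n}/16}$ children of the form \eqref{eq:child}, any two of which differ on at least $w_k^{-n}/16$ cubes. To each leaf $u$ we associate the set $K_u:=\{x\in[0,1]^d:x_d\ge u(x')\}\in\KK$. The logarithm of the number of leaves is at most $w_m^{-n}$.

\step{II}{The Gaussian supremum}
Let $u,v$ be leaves whose last common ancestor $\bar u$ has depth $k-1$. Let $\sigma,\sigma'$ be the sign vectors by which they branch from $\bar u$, and put $\xi:=\sum_J(\sigma_J-\sigma'_J)\phi_J$. Then $\int\xi^2\ge\frac14$, and $u-v=\delta w_k^2(\xi+O(R^{-2}))$ uniformly. Choose a smooth function $\chi$ with support in $[-2,2]$ which equals one on $[-1,1]$, and set
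\[
\theta(x):=\xi(x')\,\chi\big((x_d-\bar u(x'))/w_k\big).
\]
This function is smooth on $\T^d$, with $\int\theta\,dx=0$ and $\|\theta\|_{H^1}\lesssim w_k^{-1/2}$. Both $u$ and $v$ are within $w_k$ of $\bar u$. For $f:=\one_{K_v}-\one_{K_u}$ and large $R$, integration by parts gives
\[
\frac{\delta w_k^2}8\le\int(u-v)\xi\,dx'=\int f\theta\,dx=-\int\theta\,Ag_f\,dx\lesssim\|\theta\|_{H^1}\|\nabla g_f\|_2.
\]
Consequently, $\E(\G(K_u)-\G(K_v))^2\ge c\,\delta^2w_k^5$.

Attach independent standard normal variables to the nodes. Let $\gamma_k(u)$ be the variable of the ancestor of $u$ at depth $k$, and put $Y_u:=c'\delta\sum_{k=1}^mw_k^{5/2}\gamma_k(u)$. For small $c'$, the increments of $Y$ are dominated by those of $\G(K_u)$. Use the Sudakov--Fernique inequality, and then descend the tree by always choosing the child with the largest variable. Since $n\ge5$,
\begin{equation}\label{eq:gauss}
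\E\max_u\G(K_u)\ge\E\max_uY_u\ge c\,\delta\sum_{k=1}^mw_k^{(5-n)/2}\ge c\sqrt m.
\end{equation}
As $m$ is arbitrary, $\KK$ is not pregaussian.

\step{III}{Transfer to the diffusion for $d=6$}
Let $m$ be the largest integer with $w_m^{-12}\le t^{1/9}$, so that $m\asymp\log t$. Define $l$ by $h_l=w_m^2$. Then $p:=|\QQ_l|\le t^{1/9}$. The function $e_u:=\one_{K_u}-\Pi_l\one_{K_u}$ is bounded by one and is supported on a set of thickness $O(h_l)$. By Lemma~\ref{lem:thin}, $s_l(e_u)\lesssim h_l^{3/2}$ and $r_l(e_u)\lesssim h_l^2$. Lemmas~\ref{lem:exp} and~\ref{lem:occ} and a union bound over the leaves give, for every $t'\ge t$,
\[
\E\max_u|\G_{t'}(e_u)|\lesssim w_m^{-5/2}h_l^{3/2}+\frac{w_m^{-5}h_l^2}{\sqrt{t'}}+\sqrt{t'}\,p\,e^{-ct'h_l^4}\lesssim1.
\]
Letting $t'\to\infty$ with $m$ fixed shows that also $\E\max_u|\G(e_u)|\lesssim1$.

The maximum of $\G_t(\Pi_l\one_{K_u})$ over the leaves is a $\sqrt p$-Lipschitz function of the vector $(\G_t(Q))_{Q\in\QQ_l}$. By Lemma~\ref{lem:clt}, its expectation changes by at most $Cp^{3/2}t^{-1/6}\le C$ when $\G_t$ is replaced by $\G$. Combining these bounds with \eqref{eq:gauss} yields $\E D_t\ge c\sqrt{\log t}-C$.

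\step{IV}{Unvisited caps for $d\ge7$}
Let $U$ be the closed ball of radius $\frac14$ about the center of the cube. For small $h$, open half-spaces cut off from $U$ at least $ch^{1-d}$ disjoint caps, each of volume at least $ch^{d+1}$ and contained in a ball of radius $h$.

From any starting point, $X$ stays within distance $h$ for a time $ch^2$ with probability at least $\frac12$. The expected time spent in a ball of radius $2h$ before $t+1$ is $O(th^d)$. By the strong Markov property, a given cap is therefore visited before time $t$ with probability $O(th^{d-2})$. This is at most $\frac12$ for $h=c't^{-1/(d-2)}$ with $c'$ small.

Removing the unvisited caps from $U$ leaves a set $K\in\KK$ with $\mu_t(K)=\mu_t(U)$. Hence $2\,\E D_t\ge\sqrt t\,\E\mu(U\setminus K)\ge c\sqrt t\,h^2$.
\end{proof}

\section{Local times on convex surfaces}

In this section $W$ is a standard Brownian motion in $\R^d$, $d\ge2$. A convex body is a compact convex set with nonempty interior, and $d_H$ is the Hausdorff distance. For $\rho\ge1$, let $\CC_\rho$ be the class of convex bodies which lie in the ball of radius $\rho$ about the origin and contain some ball of radius $1/\rho$.

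\begin{theorem}\label{thm:local}
Almost surely, the following statements hold.
\begin{itemize}
\item[(i)] For every convex body $K$ and every $t\in[0,1]$, the limit
\[
L_t^K:=\lim_{\ep\searrow0}\frac1\ep\int_0^t\one\{0<\dist(W_s,K)\le\ep\}\,ds
\]
exists. The convergence is uniform on $[0,1]\times\CC_\rho$ for each $\rho$.
\item[(ii)] The map $(t,K)\mapsto L_t^K$ is continuous. For each $\rho$ and each $\gamma<1/(2d)$ there is a finite random constant $C$ with
\[
\sup_{t\le1}|L_t^K-L_t^{K'}|\le C\,d_H(K,K')^\gamma,\qquad K,K'\in\CC_\rho.
\]
\item[(iii)] The supremum of $L_1^K$ over all convex bodies is finite.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $\rho$ and a path which satisfies L\'evy's modulus of continuity and the conclusions of Lemma~\ref{lem:bm}. Constants may now depend on both. Let $\II_k$ be the partition of $[0,1]$ into intervals of length $h^2$, where $h=h_k$. For quantities of level $k$, we write $F\lessapprox G$ if, for every $\zeta>0$, we have $F\le C_\zeta h^{-\zeta}G$ uniformly in $k$, in $K\in\CC_\rho$ and in the other parameters. Choose $C_0\ge1$ so that $\omega=\omega_k:=C_0h_k\sqrt{k+1}$ bounds the diameter of $W(I)$ for all $k$ and $I\in\II_k$. It suffices to consider large $k$.

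For $K\in\CC_\rho$, put
\[
q(x):=\max_{|\nu|=1}\Big(\langle\nu,x\rangle-\max_{y\in K}\langle\nu,y\rangle\Big).
\]
This function is convex and $1$-Lipschitz. It equals $\dist(x,K)$ outside $K$ and is nonpositive on $K$. For each $x$ choose a maximizing vector $\nu(x)$, which is then a subgradient of $q$ at $x$.

For $I\in\II_k$, let $x_I$ be the position of $W$ at the left endpoint, and let $U_I$ be the closed ball of radius $\omega$ about $x_I$. Let $\vartheta_I$ be the diameter of $\nu(U_I)$, and put
\[
\varphi_I(x):=q(x_I)+\langle\nu(x_I),x-x_I\rangle.
\]
By convexity,
\begin{equation}\label{eq:flat}
0\le q-\varphi_I\le\vartheta_I\omega\quad\text{on }U_I.
\end{equation}
Call $I$ \emph{active} if $|q(x_I)|\le2\omega$.

\step{I}{Few active intervals see a large change of normal}
We claim that, for $h\le\vartheta\le2$,
\begin{equation}\label{eq:curved}
\#\{I\in\II_k\text{ active}:\vartheta_I>\vartheta\}\lessapprox\vartheta^{1-d}.
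\end{equation}
The argument quantifies the fact that the singular points of a convex surface lie on Lipschitz graphs of codimension two (Zaj\'{\i}\v cek, 1979).

By a dyadic decomposition, it suffices to count the active intervals with $\vartheta<\vartheta_I\le2\vartheta$. For each of them choose $\nu_1,\nu_2\in\nu(U_I)$ with $|\nu_1-\nu_2|\ge\vartheta$. If $\nu_j=\nu(y)$ with $y\in U_I$, the subgradient inequalities at $y$ and at $x_I$ give
\begin{equation}\label{eq:sub}
q(x)\ge q(x_I)+\langle\nu_j,x-x_I\rangle-2\vartheta\omega,\qquad x\in\R^d.
\end{equation}
Fix $\kappa>0$ and put $\eta:=h^\kappa$. Using a net on the sphere, sort the intervals into $O(\vartheta^{1-d}\eta^{2-2d})$ classes such that each of $\nu_1,\nu_2$ varies by at most $\eta\vartheta$ within a class.

Consider one class, and let $\bar\nu_1,\bar\nu_2$ be the vectors of one of its members. For two members $I,I'$, put $z:=x_{I'}-x_I$. Applying \eqref{eq:sub} to both yields
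\[
|q(x_{I'})-q(x_I)-\langle\bar\nu_j,z\rangle|\le\vartheta(\eta|z|+2\omega),\qquad j=1,2.
\]
As $I$ and $I'$ are active, it follows that
\[
|\langle\bar\nu_1-\bar\nu_2,z\rangle|\lesssim\vartheta(\eta|z|+\omega),\qquad|\langle\bar\nu_1+\bar\nu_2,z\rangle|\lesssim\eta|z|+\omega.
\]
The vectors $\bar\nu_1-\bar\nu_2$ and $\bar\nu_1+\bar\nu_2$ are orthogonal, and the first has length at least $\vartheta$. The second has length bounded below as well. Indeed, there is a point $o\in K$ with $q(o)\le-1/\rho$, so \eqref{eq:sub} gives $\langle\nu_j,x_I-o\rangle\ge1/(2\rho)$ for both $j$, while $|x_I-o|\le3\rho$. Let $P$ be the orthogonal complement of $\{\bar\nu_1,\bar\nu_2\}$. It has codimension two, and within the class
\[
\dist(x_{I'}-x_I,P)\le C\big(\eta|x_{I'}-x_I|+\omega\big).
\]

A subset of the points $x_I$ of diameter at most $r$ thus lies within $r':=C(\eta r+\omega)$ of a translate of $P$. By Lemma~\ref{lem:bm}(b), it splits into $\lessapprox1$ parts. Each part has diameter at most $r'$, and its times lie in an interval of length $r'^2$. Start with $r$ equal to the diameter of $W([0,1])$ and repeat this $\lceil1/\kappa\rceil$ times. At the end $r'\lesssim\omega$, so each part contains $O(\omega^2/h^2)$ intervals. Hence every class has $\lessapprox1$ members. Since $\kappa$ is arbitrary, \eqref{eq:curved} follows.

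\step{II}{The number of active intervals}
Let $n_k$ be the largest number of active intervals in $\II_k$ for any $K\in\CC_\rho$. Given a large $l$, put $k:=\lceil ld/(d+1)\rceil$ and $\vartheta:=h_l/h_k$. Every active $I'\in\II_l$ lies in an active $I\in\II_k$.

If $\vartheta_I\le\vartheta$, then \eqref{eq:flat} gives $|\varphi_I(W_s)|\le3\omega_l+\vartheta\omega_k\lessapprox h_l$ for $s\in I'$. By the occupation formula and Lemma~\ref{lem:bm}(a), the time in $I$ during which this bound holds is $\lessapprox h_lh_k$. So $I$ contains $\lessapprox h_k/h_l$ active intervals of level $l$. By \eqref{eq:curved}, the remaining active $I$ contain altogether $\lessapprox\vartheta^{1-d}\vartheta^{-2}\le h_l^{-1}$ intervals of level $l$. Therefore
\[
h_ln_l\lessapprox h_kn_k+1.
\]
The number $\beta:=\limsup_kk^{-1}\log_2(1+h_kn_k)$ lies in $[0,1]$ and satisfies $\beta\le\beta d/(d+1)$. Thus $\beta=0$, which means that $n_k\lessapprox h_k^{-1}$.

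We use this bound for the intervals with $\vartheta_I\le h^{1/(d-1)}$, and \eqref{eq:curved} on dyadic ranges of $\vartheta_I$ for the others. The result is
\begin{equation}\label{eq:sum}
h\sum_{I\in\II_k\text{ active}}(\vartheta_I+h)^{1/2}\lessapprox h^{1/(2d-2)}.
\end{equation}

\step{III}{Construction and continuity}
With the local times on hyperplanes from Lemma~\ref{lem:bm}, put
\[
L_{t,k}^K:=\sum_{I\in\II_k}L_{I\cap[0,t]}(\varphi_I).
\]
An inactive interval contributes nothing, and neither do its four subintervals in $\II_{k+1}$. If $I'\in\II_{k+1}$ lies in an active $I\in\II_k$, then the gradients of $\varphi_I$ and $\varphi_{I'}$ differ by at most $\vartheta_I$, and their values at $x_{I'}$ differ by at most $\vartheta_I\omega$. Lemma~\ref{lem:bm}(a) and \eqref{eq:sum} give $|L_{t,k+1}^K-L_{t,k}^K|\lessapprox h^{1/(2d-2)}$. Hence $L_{t,k}^K$ converges uniformly to a limit $L_t^K$, which is continuous in $t$, and
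\begin{equation}\label{eq:rate}
|L_t^K-L_{t,k}^K|\lessapprox h^{1/(2d-2)}.
\end{equation}

Let $K'\in\CC_\rho$ with $d_H(K,K')\le\ep\le h$, and mark its associated functions by a prime. Then $|q-q'|\le\ep$. Intervals which are inactive for $K$ contribute to neither sum. For the others, $|\varphi_I'-\varphi_I|\le\ep$ at $x_I$, and \eqref{eq:flat} gives $\varphi_I'-\varphi_I\le\vartheta_I\omega+\ep$ on $U_I$. The gradients therefore differ by at most $\vartheta_I+2\ep/\omega$. By Lemma~\ref{lem:bm}(a), Step II and \eqref{eq:rate},
\[
|L_t^K-L_t^{K'}|\lessapprox h^{1/(2d-2)}+(\ep/h)^{1/2}.
\]
The choice $h\asymp\ep^{(d-1)/d}$ proves (ii) for this limit. With $K'=K$, it also shows that the limit does not depend on the choice of $\nu(\cdot)$.

\step{IV}{Identification and boundedness}
For $0\le a\le1$, the outer parallel body $K^a$ lies in $\CC_{\rho+1}$ and corresponds to the function $q-a$. The occupation formula for hyperplanes gives
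\[
\int_0^\ep L_{t,k}^{K^a}\,da=\sum_{I\in\II_k}\int_{I\cap[0,t]}\one\{0<\varphi_I(W_s)\le\ep\}\,ds.
\]
As $k\to\infty$, the value $\varphi_I(W_s)$ for $I\ni s$ tends to $q(W_s)$. By Step II, the path spends no time in $\{q=0\}$ or in $\{q=\ep\}$. Hence
\[
\int_0^\ep L_t^{K^a}\,da=\int_0^t\one\{0<\dist(W_s,K)\le\ep\}\,ds,
\]
and (i) follows from (ii).

For (iii), fix a closed ball containing the unit neighborhood of the path. Intersecting $K$ with this ball does not change the integrals in (i) for $\ep\le1$. If the intersection is nonempty, then \eqref{eq:epi}, with the epigraphs truncated by a larger ball, represents it as an intersection of $2d$ bodies $E_j\in\CC_{\rho'}$. Here $\rho'$ depends only on the path and on $d$. A point at distance in $(0,\ep]$ from $\bigcap_jE_j$ is at distance in $(0,\ep]$ from some $E_j$. Thus $L_1^K\le\sum_jL_1^{E_j}$, which is bounded by (ii).
\end{proof}

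\section{Discussion}

The polynomial rate in \eqref{eq:main} is the classical rate for independent points in dimension $d-3$, and the critical dimension moves from three to six accordingly. For classes of smooth functions, the threshold $d/2-1$ in place of $d/2$ amounts to a gain of only two dimensions. The larger gain for convex sets comes from the thinness of the caps. A cap of width $h$ has volume of order $h^{d+1}$, which determines how many independent points are needed to hit it. For the diffusion, the relevant quantity in both of our bounds is $h^{d-2}$, the order of the capacity of a ball of radius $h$.

For $d\ge6$ the obstruction is already present in the Gaussian limit. Thus $\KK$ is Donsker exactly when it is pregaussian, and no smoothing of the occupation measure is required. Integrating over level sets shows that \eqref{eq:main} also holds for the class of all upper semicontinuous quasi-concave functions from the cube to $[0,1]$.

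We have determined the orders in \eqref{eq:main}, but not whether the normalized expectations converge for $d\ge6$. We have also not shown that the exponent $1/(2d)$ in Theorem~\ref{thm:local} is optimal.

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{theorem}{0}
\setcounter{equation}{0}

The following two lemmas adapt known arguments to the form needed above. The first completes a stopped martingale to a Gaussian vector, as in Eldan and Lehec (2014).

\begin{lemma}\label{lem:clt}
Let $f=(f_1,\dots,f_p)$ with $|f_i|\le1$, and let $\Phi:\R^p\to\R$ be $1$-Lipschitz. For $t\ge1$,
\[
|\E\Phi(\G_t(f))-\E\Phi(\G(f))|\lesssim p\,t^{-1/6}.
\]
\end{lemma}

\begin{proof}
Let $M_s:=t^{-1/2}(M_s^{f_i})_{i\le p}$, and let $\Sigma=\E\langle M\rangle_t$, which is the covariance matrix of $\G(f)$. By \eqref{eq:dynkin}, $|M_t-\G_t(f)|\lesssim\sqrt{p/t}$ and $\tr\langle M\rangle_t\lesssim p$. Applying \eqref{eq:var} to the functions $\Gamma(g_{f_i},g_{f_j})$ gives $\E|\langle M\rangle_t-\Sigma|^2\lesssim p^2/t$ in the Frobenius norm.

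Put $S:=\Sigma+\eta\,\mathrm{Id}$ with $\eta:=(p^2/t)^{1/3}$. Let $\tau$ be the minimum of $t$ and the first time at which $S-\langle M\rangle_s$ fails to be positive definite. Then $\P(\tau<t)\lesssim p^2/(t\eta^2)=\eta$. With an independent standard normal vector $\xi$, define
\[
Y:=M_\tau+(S-\langle M\rangle_\tau)^{1/2}\xi.
\]
Optional stopping of the bounded martingales $\exp(i\langle y,M_s\rangle+\frac12\langle y,\langle M\rangle_sy\rangle)$ shows that $Y\sim\mathcal N(0,S)$. Furthermore,
\[
\E|M_t-Y|^2=2\,\E\tr\big(\langle M\rangle_t-\langle M\rangle_\tau\big)+\eta p\lesssim\eta p.
\]
The laws $\mathcal N(0,S)$ and $\mathcal N(0,\Sigma)$ can be coupled with mean squared distance $\eta p$. Finally, $\sqrt{\eta p}\le p\,t^{-1/6}$.
\end{proof}

For an affine function $\varphi$ with unit gradient, let $L_J(\varphi)$ be the local time at zero of $\varphi(W)$ during the interval $J$. Part (a) below is a quantitative form of the result of Bass (1984). Part (b) is the covering argument of Kaufman (1969), made uniform in the subspace.

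\begin{lemma}\label{lem:bm}
The local times $L_J(\varphi)$ have a jointly continuous version for which $a\mapsto L_J(\varphi-a)$ is the occupation density of $\varphi(W)$ on $J$, for all $\varphi$ and $J\subset[0,1]$. Almost surely, for each $\zeta\in(0,\frac12)$ there is a finite constant $C$ with the following properties.
\begin{itemize}
\item[(a)] For all $k$, all $I\in\II_k$, all intervals $J\subset I$ and all $\varphi,\varphi'$, we have $L_J(\varphi)\le Ch_k^{1-\zeta}$ and
\[
|L_J(\varphi)-L_J(\varphi')|\le Ch_k^{1-\zeta}\Big(|\nabla\varphi-\nabla\varphi'|+\frac{|\varphi(x_I)-\varphi'(x_I)|}{h_k}\Big)^{1/2-\zeta}.
\]
\item[(b)] For every affine subspace $P$ of codimension two and every $r\in(0,1]$, the set $\{s\in[0,1]:\dist(W_s,P)\le r\}$ can be covered by at most $Cr^{-\zeta}$ intervals $J$ of length at most $r^2$ with $\operatorname{diam}W(J)\le r$.
\end{itemize}
\end{lemma}

\begin{proof}
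(a) Write $\varphi=\langle\nu,\cdot\rangle-a$ and $\varphi'=\langle\nu',\cdot\rangle-a'$, and suppose that $\vartheta:=|\nu-\nu'|+|a-a'|\le1$. Let $W^*:=\max_{s\le1}|W_s|$. If $\varphi(W_s)$ and $\varphi'(W_s)$ have different signs, then $|\varphi(W_s)|\le\vartheta(1+W^*)$. The time during which this occurs is at most $2\vartheta(1+W^*)$ times the maximal local time of the linear Brownian motion $\langle\nu,W\rangle$, which has all moments. Tanaka's formula and the Burkholder--Davis--Gundy inequality therefore give
\[
\E\sup_{t\le1}|L_{[0,t]}(\varphi)-L_{[0,t]}(\varphi')|^p\le C_p\vartheta^{p/2},\qquad p\ge2.
\]
Kolmogorov's criterion yields a continuous version. The occupation formula extends to all $\varphi$ by continuity. The H\"older norm of order $\frac12-\zeta$ on $\{(\nu,a):j\le a\le j+2\}$ has moments bounded uniformly in the integer $j$, and it vanishes when $|j|>W^*+2$. Hence the global H\"older norm, including the supremum norm, has all moments.

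Brownian scaling attaches a copy of this norm to each $I\in\II_k$. By the Borel--Cantelli lemma, all but finitely many of these copies are at most $h_k^{-\zeta}$. Scaling back gives (a).

(b) It suffices to consider small $r$. The projection of $W$ along $P$ is a planar Brownian motion. From any starting point, the time $T(P,r)$ spent within distance $r$ of $P$ before time one thus has mean $O(r^2\log(1/r))$. By Khasminskii's lemma, it has an exponential tail on this scale.

Inside a fixed ball, all subspaces $P$ can be approximated to within $r$ by a family of $O(r^{-C})$ subspaces. The Borel--Cantelli lemma along dyadic $r$, applied for each ball of integer radius, shows that almost surely
\[
\sup_PT(P,2r)=O\big(r^2\log^3(1/r)\big).
\]
Divide $[0,1]$ into equal intervals of length comparable to $r^2/\log^2(1/r)$. By L\'evy's modulus, their images have diameter at most $r$ when $r$ is small. Each interval which meets the set in (b) contributes its whole length to $T(P,2r)$. There are therefore $O(\log^5(1/r))$ such intervals.
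\end{proof}

\section*{References}
\begingroup\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep1pt\parsep0pt}
\item Ajtai, M., Koml\'os, J. and Tusn\'ady, G. (1984). On optimal matchings. \emph{Combinatorica}, 4:259--264.
\item Bass, R. F. (1984). Joint continuity and representations of additive functionals of $d$-dimensional Brownian motion. \emph{Stochastic Process. Appl.}, 17:211--227.
\item Bass, R. F. and Burdzy, K. (2023). The supremum of Brownian local times on H\"older curves, II. arXiv:2307.13001.
\item Bass, R. F. and Khoshnevisan, D. (1992). Local times on curves and uniform invariance principles. \emph{Probab. Theory Relat. Fields}, 92:465--492.
\item Bhattacharya, R. N. (1982). On the functional central limit theorem and the law of the iterated logarithm for Markov processes. \emph{Z. Wahrsch. Verw. Gebiete}, 60:185--201.
\item Bolthausen, E. (1978). Weak convergence of an empirical process indexed by the closed convex subsets of $I^2$. \emph{Z. Wahrsch. Verw. Gebiete}, 43:173--181.
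\item Bronshtein, E. M. (1976). $\ep$-entropy of convex sets and functions. \emph{Siberian Math. J.}, 17:393--398.
\item Deo, N. (2022). Donsker theorems for occupation measures of multi-dimensional periodic diffusions. arXiv:2211.08051.
\item Dudley, R. M. (1974). Metric entropy of some classes of sets with differentiable boundaries. \emph{J. Approx. Theory}, 10:227--236.
\item Dudley, R. M. (1982). Empirical and Poisson processes on classes of sets or functions too large for central limit theorems. \emph{Z. Wahrsch. Verw. Gebiete}, 61:355--368.
\item Eldan, R. and Lehec, J. (2014). Bounding the norm of a log-concave vector via thin-shell estimates. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2116, 107--122. Springer.
\item Gin\'e, E. and Nickl, R. (2016). \emph{Mathematical Foundations of Infinite-Dimensional Statistical Models}. Cambridge University Press.
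\item Kaufman, R. (1969). Une propri\'et\'e m\'etrique du mouvement brownien. \emph{C. R. Acad. Sci. Paris S\'er. A}, 268:727--728.
\item Marcus, M. B. and Rosen, J. (1996). Gaussian chaos and sample path properties of additive functionals of symmetric Markov processes. \emph{Ann. Probab.}, 24:1130--1177.
\item Moreau, J.-J. (1965). Proximit\'e et dualit\'e dans un espace hilbertien. \emph{Bull. Soc. Math. France}, 93:273--299.
\item Nickl, R. and Ray, K. (2020). Nonparametric statistical inference for drift vector fields of multi-dimensional diffusions. \emph{Ann. Statist.}, 48:1383--1408.
\item Rohde, A. and Strauch, C. (2010). Uniform central limit theorems for multidimensional diffusions. arXiv:1010.3604.
\item Schmidt, W. M. (1975). Irregularities of distribution IX. \emph{Acta Arith.}, 27:385--396.
\item Stute, W. (1977). Convergence rates for the isotrope discrepancy. \emph{Ann. Probab.}, 5:707--723.
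\item Talagrand, M. (2005). \emph{The Generic Chaining}. Springer.
\item van der Vaart, A. W. and van Zanten, H. (2005). Donsker theorems for diffusions: necessary and sufficient conditions. \emph{Ann. Probab.}, 33:1422--1451.
\item van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
\item Wu, L. (2000). A deviation inequality for non-reversible Markov processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 36:435--445.
\item Zaj\'{\i}\v cek, L. (1979). On the differentiation of convex functions in finite and infinite dimensional spaces. \emph{Czechoslovak Math. J.}, 29:340--348.
\end{list}
\endgroup

\end{document}
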